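\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title{Projected images of arbitrary fractal imaginary cubes and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Latin square of order $k$ defines a fractal imaginary cube of degree $k$, the simplest being the Sierpinski tetrahedron. Tsuiki determined the projections of positive measure of the layered ones, and asked about the general case. We give a characterization for all Latin squares and all Latin hypercubes. The directions of positive measure are rational, they form a union of congruence classes modulo an explicit power of $k$, and a finite test identifies these classes. For prime $k$ we obtain a closed form, to which the H-fractal is the only three-dimensional exception. Finally, we show that in composite degree a projection can have positive measure without being generated by a standard digit set.
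\end{abstract}

\section{Introduction}

The Sierpinski tetrahedron casts a shadow of positive area along some directions and a null shadow along the others, and an arithmetic condition separates the two cases. For an integer $k\ge2$ and a finite digit set $D\subset\RR^n$, let
\[
\F(k,D)=\Big\{\sum_{j\ge1}k^{-j}x_j \;\Big|\; x_j\in D\Big\}.
\]
The Sierpinski tetrahedron is $\F(2,D)$, where $D$ consists of the points of $\{0,1\}^3$ with even coordinate sum. By a theorem of Kenyon \cite{K92}, its image has positive measure exactly when the direction is given by coprime integers $(a,b,c)$ with odd sum.

This digit set is the graph of a Latin square. Any other Latin square of order $k$ also gives a fractal with three square shadows, called a fractal imaginary cube of degree $k$. Tsuiki \cite{T} extended Kenyon's result to the $\lceil k/2\rceil$ \emph{layered} cubes, on whose digits $x+y+z$ is constant modulo $k$. The condition becomes that $a+b+c$ is coprime to $k$, and one cube of degree $3$, the H-fractal, has further directions. In his concluding remarks he asked whether the result extends to all fractal imaginary cubes, of which there are already $3482$ in degree $5$.

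We answer this question in every dimension $n\ge3$. Theorem~\ref{main} says that irrational directions always give null sets, and that a rational direction is decided by an explicit condition on its residue modulo a power of $k$. Theorem~\ref{prime} reduces the condition to a closed form when $k$ is prime. In that case, as in the layered case, every image of positive measure is generated by a complete residue system in suitable coordinates. Theorem~\ref{nonstandard} shows that this simpler description is false in general.

Images of positive measure are self-affine tiles, and we rely on the theory of Kenyon \cite{K92} and of Lagarias and Wang \cite{LW,LWI}. An and Lau \cite{AL} classified the integral tile digit sets in the plane for a prime ratio. Recently An and He \cite{AH}, extending the work of Li and Rao \cite{LR} on the line, proved that for each integral tile Kenyon's Fourier criterion is met within finitely many levels. Their number of levels depends on the digit set, which for us means that it depends on the direction. Our main point is that the Latin property gives one bound for all directions. No such bound exists for $n=2$ (Section~\ref{conclusion}). We then deduce the irrational case from the rational one, using the dilation argument of Tijdeman \cite{Tij}, which was adapted to measurable tilings in \cite{GGRT}.

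Section~\ref{cubes} contains the definitions and Section~\ref{results} the statements. Section~\ref{mask} prepares the tools, Section~\ref{proofs} gives the proofs, and Section~\ref{conclusion} discusses what remains open.

\section{Fractal imaginary cubes and hypercubes}\label{cubes}

Throughout, $n\ge3$, $k\ge2$ and $[k]=\{0,1,\dots,k-1\}$.

\begin{definition}
A set $D\subset[k]^n$ is a \emph{Latin digit set} if every line of $[k]^n$ parallel to a coordinate axis contains exactly one point of $D$.
\end{definition}

Equivalently, deleting any one coordinate maps $D$ bijectively onto $[k]^{n-1}$. Thus $|D|=k^{n-1}$, and $\F(k,D)$ is projected onto a unit cube along each axis. It is therefore an imaginary hypercube in the sense of \cite{TT}. For $n=3$ these sets are, up to similarity, all the fractal imaginary cubes of degree $k$ \cite[Section 2]{T}. The H-fractal has $k=3$ and the digit set
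\[
D_{\mathrm H}=\{(x,y,z)\in[3]^3\mid x+y+z\equiv0 \pmod 3\}.
\]

We call a non-zero vector $v\in\RR^n$ \emph{good} if $\varphi(\F(k,D))$ has positive Lebesgue measure, where $\varphi:\RR^n\to\RR^{n-1}$ is a linear map with kernel $\RR v$. The choice of $\varphi$ does not matter. A \emph{coprime vector} is an integer vector whose coordinates have greatest common divisor $1$. We write
\[
\Delta=D-D,\qquad D_t=D+kD+\dots+k^{t-1}D\subset[k^t]^n .
\]
Each point of $D_t$ has only one such expansion.

\begin{definition}
For a coprime vector $v$ and $t\ge1$, let
\[
N_t(y)=\#\{x\in D_t\mid x-y\in\ZZ v+k^t\ZZ^n\}\qquad(y\in\ZZ^n).
\]
We say that $v$ satisfies $(C_t)$ if $N_t(y+k^{t-1}z)=N_t(y)$ for all $y,z\in\ZZ^n$.
\end{definition}

This is a finite condition, and it depends only on $v$ modulo $k^t$. Condition $(C_1)$ says that no two distinct digits differ by a multiple of $v$ modulo $k$. In other words, the image of $D$ in $\ZZ^n/\ZZ v\cong\ZZ^{n-1}$ is a complete residue system modulo $k$, also called a \emph{standard} digit set. For a layered cube, $(C_1)$ is Tsuiki's condition that the coordinate sum of $v$ is coprime to $k$.

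\section{Main results}\label{results}

Write $k=\prod p^{e_p}$, let $q$ be the smallest of the factors $p^{e_p}$, and put
\[
\kappa=\big\lceil n\log_q(\sqrt n\,k)\big\rceil,\qquad t_0=n^2\kappa+1 .
\]

\begin{theorem}\label{main}
Let $D\subset[k]^n$ be any Latin digit set. The image of $\F(k,D)$ under a projection has positive Lebesgue measure if and only if the projection is along a coprime vector satisfying $(C_{t_0})$. In particular, whether a coprime vector is good depends only on its residue modulo $k^{t_0}$.
\end{theorem}

Thus one finite computation lists all the good directions of a given cube. For fixed $n$ we have $t_0=O(\log k)$, and $t_0$ is bounded as $k$ runs over the prime powers. For prime degree we can say much more.

\begin{theorem}\label{prime}
Let $k$ be prime and let $D\subset[k]^n$ be a Latin digit set. A coprime vector $v$ is good if and only if no two distinct digits differ by a multiple of $v$ modulo $k$, or, after reflections in the coordinates, one of the following holds:
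\begin{itemize}
\item[(a)] $k=n=3$, $D=D_{\mathrm H}$, and $v_1\equiv v_2\equiv-\frac{v_1+v_2+v_3}{3}\not\equiv0\pmod 3$;
\item[(b)] $k=2$, $n$ is even, $D$ consists of the points with even coordinate sum, and $v_1v_2\cdots v_n\equiv3\pmod4$.
\end{itemize}
\end{theorem}

The directions in (a) were found by Tsuiki, and we quote his description of them. The new assertion for $n=3$ is that no other Latin square of prime order has an exceptional direction.

In (a) and (b) the projected digit set is still standard after an affine change of coordinates (see Lemma~\ref{linear}). One might expect this for every good direction of every fractal imaginary cube, but it fails.

\begin{theorem}\label{nonstandard}
Let $m\equiv1\pmod{625}$ be sufficiently large and let $k=25m$. There is a Latin digit set $D\subset[k]^3$ for which $(m,m,-2)$ is good, although the projected digit set is not affinely equivalent to a standard digit set.
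\end{theorem}

\section{Zeros of the mask polynomial}\label{mask}

Let $T=\varphi(\F(k,D))=\F(k,\varphi(D))$, so that $k^tT=T+\varphi(D_t)$. If $T$ has positive measure, comparing measures shows that
\begin{equation}\label{disjoint}
\one_{k^tT}=\sum_{x\in D_t}\one_{T+\varphi(x)}\quad\text{almost everywhere}.
\end{equation}
In particular, $\varphi$ is then injective on every $D_t$. We use two known facts.

\begin{theorem}[Theorems 1.1 and 1.2 of \cite{LW}]\label{LW}
Let $E\subset\RR^d$ have $k^d$ elements.
\begin{itemize}
\item[(1)] If $E\subset\ZZ^d$ and, for each $t$, the sums $\sum_{j<t}k^jx_j$ with $x_j\in E$ are all distinct, then $\F(k,E)$ has positive measure.
\item[(2)] If $\F(k,E)$ has positive measure, then it tiles $\RR^d$ by translations, up to null sets.
\end{itemize}
\end{theorem}

Consequently, for a coprime vector $v$,
\begin{equation}\label{overlap}
v\text{ is not good}\iff D_t-D_t\text{ contains a non-zero multiple of }v\text{ for some }t .
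\end{equation}
This is the criterion used in \cite{T}. We mostly use its Fourier counterpart. Put $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and
\[
P(\theta)=\sum_{x\in D}e(\theta\cdot x),\qquad
\ell(\xi)=\inf\{j\ge1\mid P(\xi/k^j)=0\}\quad(\xi\in\ZZ^n),
\]
where $\inf\emptyset=\infty$. For a coprime vector $v$, let
\[
W=\{\xi\in\ZZ^n\mid\xi\cdot v=0\},\qquad W^*=W\setminus k\ZZ^n .
\]
The lattice $W$ is dual to $\ZZ^n/\ZZ v$. Part (1) of the next lemma is Kenyon's criterion \cite{K92,LWI}.

\begin{lemma}\label{criterion}
Let $v$ be a coprime vector.
\begin{itemize}
\item[(1)] $v$ is good if and only if $\ell(\xi)<\infty$ for every $\xi\in W^*$.
\item[(2)] $v$ satisfies $(C_t)$ if and only if $\ell(\xi)\le t$ for every $\xi\in W^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $\varphi$ with $\varphi(\ZZ^n)=\ZZ^{n-1}$. Let $\nu$ be the law of $\sum_{j\ge1}k^{-j}\varphi(x_j)$ for independent uniform digits $x_j$. Its Fourier coefficients at integer frequencies are the products $\prod_{j\ge1}(P(\xi/k^j)/|D|)$ with $\xi\in W$. Such a product vanishes exactly when $\ell(\xi)<\infty$, and it is unchanged when $\xi$ is replaced by $k\xi$. If it vanishes for all $\xi\ne0$, then $\nu$ reduces to Haar measure modulo $\ZZ^{n-1}$, so $T$ has positive measure. Conversely, if $T$ has positive measure, then $\nu$ is normalized Lebesgue measure on $T$ by \eqref{disjoint}. The Riemann--Lebesgue lemma, applied along $k^j\xi$, shows that the products vanish.

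(2) The characters of $\ZZ^n/(\ZZ v+k^t\ZZ^n)$ are $y\mapsto e(\xi\cdot y/k^t)$ with $\xi\in W$. Such a character is non-trivial on $k^{t-1}\ZZ^n$ exactly when $\xi\in W^*$. The corresponding Fourier coefficient of $N_t$ is $\prod_{j=1}^tP(\xi/k^j)$.
\end{proof}

\begin{lemma}\label{basic}
Let $\xi\in\ZZ^n$.
\begin{itemize}
\item[(1)] If $u$ is coprime to $k$, then $\ell(u\xi)=\ell(\xi)$.
\item[(2)] If $P(\xi/k^j)=0$ and $1\le c<j$, then the sum of $e(\xi\cdot x/k^j)$ over each class $\{x\in D\mid\xi\cdot x\equiv a\pmod{k^c}\}$ is zero.
\item[(3)] If $\xi\notin k\ZZ^n$ and $\ell(\xi)>1$, then no coordinate of $\xi$ is divisible by $k$.
\item[(4)] If $\xi_i\ne0$ and $|\zeta|=1$, then the sum of $\zeta^{x_i}$ over some level set $\{x\in D\mid\xi\cdot x=a\}$ is non-zero.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The numbers $P(u\xi/k^j)$ and $P(\xi/k^j)$ are Galois conjugate.

(2) For the same reason, $P((1+sk^{j-c})\xi/k^j)=0$ for all $s$. Multiply by $e(-sa/k^c)$ and sum over $s$ modulo $k^c$.

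(3) If $k\mid\xi_i$, then deleting the $i$-th coordinate turns $P(\xi/k)$ into the sum of a non-trivial character over $(\ZZ/k)^{n-1}$, which is zero.

(4) Suppose that all these sums vanish, and let $U(X)=1+X+\dots+X^{k-1}$. Adding them gives $U(\zeta)=0$. Since $n\ge3$, each pair of coordinates of a digit is uniformly distributed on $[k]^2$. Adding the sums with weights $a$ therefore gives
\[
0=\sum_{x\in D}(\xi\cdot x)\zeta^{x_i}
=\xi_ik^{n-2}\zeta U'(\zeta)+\sum_{j\ne i}\xi_jk^{n-3}\binom k2U(\zeta).
\]
Hence $U'(\zeta)=0$. But the roots of $U$ are simple.
\end{proof}

\begin{definition}
Let $c\ge1$. A vector $\eta\in\ZZ^n\setminus k\ZZ^n$ is \emph{$c$-stable} if $\ell(\eta)>c$ and every $w\in\Delta$ with $k^c\mid\eta\cdot w$ satisfies $\eta\cdot w=0$.
\end{definition}

The next lemma lets us change one coordinate of a stable vector without creating a zero.

\begin{lemma}\label{perturb}
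If $\eta$ is $c$-stable, then $\ell(\eta+k^cs\,\ee_i)=\infty$ for every $s\in\ZZ$ and every standard basis vector $\ee_i$. In particular, $\ell(\eta)=\infty$.
\end{lemma}

\begin{proof}
Let $\xi=\eta+k^cs\,\ee_i$. For $j\le c$ we have $P(\xi/k^j)=P(\eta/k^j)\ne0$. Suppose that $P(\xi/k^j)=0$ for some $j>c$. By stability, the non-empty classes in Lemma~\ref{basic}(2) are the level sets of $\eta$. So $\zeta^{x_i}$, with $\zeta=e(sk^{c-j})$, sums to zero over every level set of $\eta$. As $\eta_i\ne0$ by Lemma~\ref{basic}(3), this contradicts Lemma~\ref{basic}(4).
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Rational directions}

By Lemma~\ref{criterion}, the following proposition proves Theorem~\ref{main} for coprime vectors.

\begin{proposition}\label{uniform}
Let $v$ be a coprime vector. If $\ell(\xi)>t_0$ for some $\xi\in W^*$, then $\ell(\xi')=\infty$ for some $\xi'\in W^*$.
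\end{proposition}

\begin{proof}
We first approximate $\xi$ by a stable vector, and then move that vector back into $W$.

Let $L_j$ be the group generated by $\{w\in\Delta\mid k^j\text{ divides }\xi\cdot w\}$. These groups decrease with $j$. If $L_{t_0}=0$, then $\xi$ is $t_0$-stable and we take $\xi'=\xi$. Otherwise the $n+1$ groups $L_{1+sn\kappa}$ $(0\le s\le n)$ have ranks in $\{1,\dots,n\}$. Hence there is $c\ge1$ with $c+n\kappa\le t_0$ such that $L_c$ and $L=L_{c+n\kappa}$ have the same rank. The group $\bar L=\QQ L\cap\ZZ^n$ then contains $L_c$.

The index $h=[\bar L:L]$ divides a non-zero minor of a matrix with columns in $\Delta$. By Hadamard's inequality, $h<(\sqrt n\,k)^n\le q^\kappa$. So each prime factor of $k$ occurs in $h$ with a smaller exponent than in $k^\kappa$. For $w\in\bar L$ we have $k^{c+n\kappa}\mid h\,\xi\cdot w$, and therefore
\[
k^J\mid\xi\cdot w,\qquad\text{where }J=c+(n-1)\kappa .
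\]
Write $\ZZ^n=\bar L\oplus L'$. Let $\eta\in\ZZ^n$ represent the linear form which is zero on $\bar L$ and agrees with $\xi$ on $L'$. Then $\eta\equiv\xi\pmod{k^J}$. If $w\in\Delta$ and $k^c\mid\eta\cdot w$, then $w\in L_c$, so $\eta\cdot w=0$. Thus
\[
\eta\text{ is $c$-stable},\qquad k^J\mid\eta\cdot v .
\]

\emph{Case 1: some coordinate factors as $v_i=v'v''$, with $v'\mid k^{J-c}$ and $v''$ coprime to $k$.} Put
\[
\xi'=v''\eta-\frac{\eta\cdot v}{v'}\,\ee_i .
\]
The vector $v''\eta$ is $c$-stable by Lemma~\ref{basic}(1), and the coefficient of $\ee_i$ is divisible by $k^c$. Also $\xi'\cdot v=0$. So $\xi'\in W^*$, and $\ell(\xi')=\infty$ by Lemma~\ref{perturb}.

\emph{Case 2: no coordinate factors in this way.} Then for each $i$ there is a factor $q_i=p^{e_p}$ of $k$ with $q_i^{J-c}\mid v_i$. The number $s_i=(k/q_i)^{J-c}$ is coprime to $q_i$, and $k^{J-c}\mid s_iv_i$. Define
\[
\eta^{(0)}=\eta,\qquad\eta^{(i)}=\eta^{(i-1)}+k^{c+(i-1)\kappa}s_i\,\ee_i\quad(1\le i\le n-1).
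\]
Every $\eta^{(i)}\cdot v$ is divisible by $k^J$.

We show by induction that $\eta^{(i)}$ is $(c+i\kappa)$-stable, and that every $w\in\Delta$ with $k^{c+i\kappa}\mid\eta^{(i)}\cdot w$ has $w_1=\dots=w_i=0$. Assume this for $i-1$. Lemma~\ref{perturb} gives $\ell(\eta^{(i)})=\infty$. For $w$ as above, $k^{c+(i-1)\kappa}$ divides $\eta^{(i-1)}\cdot w$. Hence $\eta^{(i-1)}\cdot w=0$ and $w_1=\dots=w_{i-1}=0$. It follows that $q_i^\kappa\mid w_i$. Since $|w_i|<k<q^\kappa$, we get $w_i=0$ and $\eta^{(i)}\cdot w=0$. This completes the induction.

A vector of $\Delta$ with $n-1$ zero coordinates is zero. So $k^J\nmid\eta^{(n-1)}\cdot w$ for every non-zero $w\in\Delta$, and every vector congruent to $\eta^{(n-1)}$ modulo $k^J$ is $J$-stable. Choose $a\in\ZZ^n$ with $a\cdot v=1$, and take $\xi'=\eta^{(n-1)}-(\eta^{(n-1)}\cdot v)\,a$.
\end{proof}

\subsection{Irrational directions}

We apply the dilation argument of \cite{Tij,GGRT} to each digit position separately.

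\begin{lemma}\label{dilation}
Suppose that $T=\varphi(\F(k,D))$ has positive measure, and let $M=|D|!$. There is $\delta>0$ such that
\[
\Big|\varphi\Big(\sum_{j<t}r_jk^jw_j\Big)\Big|\ge\delta
\]
for all $t\ge1$, all $w_0,\dots,w_{t-1}\in\Delta$ that are not all zero, and all positive integers $r_j\equiv1\pmod M$.
\end{lemma}

\begin{proof}
Suppose that $f$ takes non-negative integer values and that $\sum_{x\in D}f(y-a_x)=1$ almost everywhere, for some vectors $a_x$. Let $p>|D|$ be prime. Apply the sum of these translations $p$ times to $f$ and reduce modulo $p$. This gives
\[
\sum_{x\in D}f(y-pa_x)\equiv|D|^{p-1}\equiv1\pmod p .
\]
The left side is at most $|D|$, because $f\le1$. So it equals $1$ almost everywhere. By iteration, the $a_x$ may be multiplied by any positive integer coprime to $M$.

By Theorem~\ref{LW}(2), the translates of $k^tT$ by some set $Z$ form a tiling. By \eqref{disjoint}, the identity
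\[
\sum_{x_0,\dots,x_{t-1}\in D}\ \sum_{z\in Z}\one_T\Big(y-z-\sum_{j<t}r_jk^j\varphi(x_j)\Big)=1
\]
holds almost everywhere when all $r_j=1$. The first paragraph, applied to one position $j$ at a time, extends it to all the stated $r_j$. Hence $T$ meets its translate by $\varphi(\sum r_jk^jw_j)$ in a null set. But $T$ meets all its sufficiently small translates in sets of positive measure.
\end{proof}

The next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
If $v$ is not proportional to an integer vector, then $v$ is not good.
\end{proposition}

\begin{proof}
Let $R$ be the smallest rational subspace of $\RR^n$ containing $v$, so that $\dim R\ge2$. Call a sequence $(w_0,\dots,w_{t-1})$ in $\Delta$ a \emph{relation} if $\sum k^jw_j\in R$. Let $S$ be the real span of all terms of all relations. Then $(D_t-D_t)\cap R\subset S$ for every $t$.

\smallskip
\noindent{\bf Claim.} $R\subset S$.
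\smallskip

The set $D_t$ has $k^{(n-1)t}$ points, and its image in $\RR^n/R$ has $O(k^{(n-2)t})$ points. For large $t$, therefore, $D_t-D_t$ contains a non-zero multiple of some coprime vector $u\in R$. This vector lies in $S$, and it is not good by \eqref{overlap}. Extend $u$ to a basis of $R\cap\ZZ^n$, and let $a$ be another member of the basis. The vector $u+k^{t_0}a$ is coprime, and it is not good by the rational case of Theorem~\ref{main}. By \eqref{overlap} it lies in $S$. Hence $a\in S$, which proves the claim.

Negatives and concatenations of relations are relations. So there is one relation $(w_0,\dots,w_{t-1})$ whose terms include $\pm u_1,\dots,\pm u_s$, where $u_1,\dots,u_s$ is a basis of $S$. Let $z=\sum k^jw_j\in R$. As the $r_j$ vary, the vectors $\sum r_jk^jw_j$ of Lemma~\ref{dilation} cover $z+Mk^t\sum_i\ZZ u_i$. By the claim, this set contains $z+\Lambda$ for a subgroup $\Lambda$ of finite index in $R\cap\ZZ^n$. By Kronecker's theorem, $\Lambda+\RR v$ is dense in $R$. Thus $0$ is in the closure of $\varphi(z+\Lambda)$, and Lemma~\ref{dilation} shows that $v$ is not good.
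\end{proof}

\subsection{The case of prime degree}

We now prove Theorem~\ref{prime}. Let $k=p$ be prime. A coprime vector satisfying $(C_1)$ is good by Lemma~\ref{criterion}. Call a coprime vector \emph{exceptional} if it is good and does not satisfy $(C_1)$.

\begin{lemma}\label{linear}
Let $v$ be exceptional. Then $v$ satisfies $(C_2)$, and there is $\xi\in W$ with the following properties, where $\Lambda=\{x\in\ZZ^n\mid p\text{ divides }\xi\cdot x\}$.
\begin{itemize}
\item[(1)] No coordinate of $v$ or of $\xi$ is divisible by $p$.
\item[(2)] $D$ is the intersection of $[p]^n$ with a coset of $\Lambda$. For odd $p$, this coset contains the centre of $[p]^n$.
\item[(3)] Each point of this coset is congruent to exactly one digit modulo $\ZZ v+p\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{uniform}, $\ell$ attains a finite maximum $j+1\ge2$ on $W^*$, say at $\xi$. By Lemma~\ref{basic}(3), no $\xi_i$ is divisible by $p$. For $\eta\in W$ we have $\ell(\xi+p^j\eta)>j$, so maximality gives $P(\xi/p^{j+1}+\eta/p)=0$.

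Identify $[p]^n$ with $\mathbb F_p^n$. By Fourier inversion in $\eta$, the sum of $e(\xi\cdot x/p^{j+1})$ over the digits on any line parallel to $v$ is zero. A vanishing sum of $p^{j+1}$-th roots of unity is a union of rotated copies of the set of $p$-th roots of unity. A line has only $p$ points. Hence a line parallel to $v$ that meets $D$ is contained in $D$, and on it $\xi\cdot x$ runs through a coset of $p^j\ZZ/p^{j+1}\ZZ$.

Let $I$ be the set of indices $i$ with $p\nmid v_i$, and put $\lambda(x)=\sum_{i\in I}\xi_ix_i$. On such a line the coordinates outside $I$ are constant, and those in $I$ run through $[p]$. So $\lambda$ takes values $c+p^jh$ $(h\in[p])$ modulo $p^{j+1}$, for some $c$, and summing gives
\begin{equation}\label{linesum}
\binom p2\sum_{i\in I}\xi_i\equiv pc+p^j\binom p2\pmod{p^{j+1}} .
\end{equation}
This determines $c$ modulo $p^j$. Thus $\lambda$ is constant modulo $p^j$ on all of $D$. Any $n-1$ coordinates of a digit can be prescribed freely, so $I=\{1,\dots,n\}$. This proves (1). Property (2) follows by counting and from \eqref{linesum}.

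The sum of $\xi\cdot x$ over the $p$ digits with given $x_3,\dots,x_n$ is $\binom p2(\xi_1+\xi_2)+p\sum_{i\ge3}\xi_ix_i$. Modulo $p^j$ it cannot depend on $x_3$. Hence $j=1$, which is $(C_2)$. Finally, $\ZZ v+p\Lambda$ consists of those $w\in\ZZ v+p\ZZ^n$ with $p^2\mid\xi\cdot w$. On each line of $D$ parallel to $v$, the form $\xi\cdot x$ takes $p$ different values modulo $p^2$. This gives (3).
\end{proof}

\begin{lemma}
Theorem~\ref{prime} holds for $p=2$.
\end{lemma}

\begin{proof}
After a reflection, $D$ consists of the points with even sum. If $v$ is exceptional, Lemma~\ref{linear} shows that all $v_i$ are odd, and that $n$ is even because $\xi\cdot v=0$. Conversely, when $n$ is even and all $v_i$ are odd, $(C_1)$ fails. Such a vector is therefore good exactly when it satisfies $(C_2)$.

The vectors $\xi\in W^*$ with $\ell(\xi)>1$ are those whose coordinates are all odd, and there is at least one. For such a vector, let $\epsilon_i=\pm1$ be congruent to $\xi_i$ modulo $4$. Then
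\[
2P(\xi/4)=\prod_i\big(1+e(\epsilon_i/4)\big)+\prod_i\big(1-e(\epsilon_i/4)\big)
=2^{1+n/2}\cos\Big(\frac\pi4\sum_i\epsilon_i\Big).
\]
This vanishes exactly when $\sum\xi_i\equiv2\pmod4$. Since $0=\xi\cdot v\equiv\sum\xi_i+\sum(v_i-1)\pmod4$, the condition is equivalent to $v_1\cdots v_n\equiv3\pmod4$.
\end{proof}

By the main theorem of \cite{T}, the exceptional vectors of $D_{\mathrm H}$ are exactly those in Theorem~\ref{prime}(a). So the next lemma finishes the proof.

\begin{lemma}
If $p$ is odd and an exceptional vector exists, then $n=p=3$ and $D$ is a reflected copy of $D_{\mathrm H}$.
\end{lemma}

\begin{proof}
Let $r=(p-1)/2$, and translate $[p]^n$ to $Q=\{-r,\dots,r\}^n$. With the notation of Lemma~\ref{linear} and $\Gamma=\ZZ v+p\Lambda$, we have $D=Q\cap\Lambda$. Each point of $\Lambda$ lies in exactly one of the cubes $Q+w$ with $w\in\Gamma$.

Call $w\in\Gamma\setminus\{0\}$ \emph{short} if $|w_i|<p$ for all $i$. For a short vector, $Q\cap(Q+w)$ is a box $I_1\times\dots\times I_n$ with $|I_i|=s_i=p-|w_i|$. This box contains no point of $\Lambda$, so $\sum_i\xi_iI_i$ omits $0$ modulo $p$. The Cauchy--Davenport inequality $|A+B|\ge\min(p,|A|+|B|-1)$ gives
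\begin{equation}\label{CD}
\sum_i(s_i-1)\le p-2 .
\end{equation}

Consider the points of $\Lambda$ just outside a face of $Q$:
\[
X_i=\{x\in\Lambda\mid x_i=r+1,\ |x_j|\le r\text{ for }j\ne i\}.
\]
If $x\in X_i$ lies in $Q+w$ with $w\in\Gamma$, then $1\le w_i\le p$ and $|w_j|<p$ for $j\ne i$. Modulo $p$, the vector $w$ is a multiple of $v$. So $w_i=p$ would force $w=p\,\ee_i$, which is impossible because $p^2\mid\xi\cdot w$. Hence $w$ is short.

If $n\ge4$, there is $x\in X_1$ with $x_2=x_3=0$. Its short vector has $s_2,s_3\ge r+1$, contrary to \eqref{CD}. So $n=3$.

By \eqref{CD}, a short vector has no zero coordinate. Suppose that two distinct short vectors have the same signs. Their difference $w$ is short and satisfies $\sum|w_i|\le2(p-2)$, so $\sum(s_i-1)\ge p+1$ for $w$. This contradicts \eqref{CD}. Thus there are at most four pairs $\pm w$ of short vectors. For each pair and each $i$, choose the sign with $w_i>0$, and put $\nu_i=|X_i\cap(Q+w)|$. Since $|X_i|=p$,
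\begin{equation}\label{facecount}
\sum_{\pm w}\nu_i=p\qquad(i=1,2,3).
\end{equation}

Let $\delta_1$ be the least number of terms from $\{\pm\xi_2,\pm\xi_3\}$, with repetition, whose sum is $\xi_1$ modulo $p$. Define $\delta_2$ and $\delta_3$ in the same way. We claim that
\begin{equation}\label{facebound}
\nu_1\le\min(s_2,s_3,\delta_1),
\end{equation}
and symmetrically for $\nu_2$ and $\nu_3$. Let $\rho(c)$ count the $(y,z)\in I_2\times I_3$ with $c+\xi_2y+\xi_3z\equiv0\pmod p$. Then $\rho(r\xi_1)=0$ and $\rho((r+1)\xi_1)=\nu_1$. Each row and each column of $I_2\times I_3$ contains at most one solution. So $\rho\le\min(s_2,s_3)$, and $\rho$ changes by at most $1$ when $c$ changes by $\pm\xi_2$ or $\pm\xi_3$. This proves \eqref{facebound}. With \eqref{facecount}, it gives $\delta_i\ge p/4$ for each $i$.

\emph{Case $p=5$ or $7$.} Here $\delta_i\ge2$, so the $\xi_i$ are distinct up to sign modulo $p$. This is impossible for $p=5$. For $p=7$ they are $\pm1,\pm2,\pm4$ in some order, and $\delta_i=2$. By \eqref{facecount} there are four pairs, and for each $i$ only one pair has $\nu_i<2$. So some pair has $\nu_1=\nu_2=\nu_3=2$, and all its sides $s_i$ are at least $2$. But then $\sum\xi_iI_i$ contains a translate of $\{0,1\}+\{0,2\}+\{0,4\}=\mathbb F_7$, a contradiction.

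\emph{Case $p\ge11$.} Here $\delta_i\ge3$, so $a=\xi_3/\xi_2\in\mathbb F_p$ is not one of $0,\pm1,\pm2,\pm\frac12$. Hence the nine elements $0,\pm1,\pm a,\pm1\pm a$ are distinct. They include $\pm2$ only if $a=\pm3$, and they include $\pm2a$ only if $a=\pm\frac13$. These cannot both happen. So $A=\{0,\pm1,\pm a\}$ satisfies $|A+A|\ge11$. By Cauchy--Davenport, the $j$-fold sum of $A$ has at least $\min(p,4j+3)$ elements for $j\ge2$. Therefore $\delta_1\le\lfloor p/4\rfloor<p/4$, a contradiction.

Thus $p=3$. After reflections, $\xi\equiv(1,1,1)\pmod 3$, and $D$ is $D_{\mathrm H}$.
\end{proof}

\subsection{A non-standard projection}

Let $K=\ZZ/625$ and $E=[5]+125[5]\subset K$, so that $|E|=25$. Let $m=625N+1$ and $k=25m$. We write the cells of a $k\times k$ square as
\[
(x,y)=(\alpha+mi,\beta+mj),\qquad\alpha,\beta\in[m],\quad i,j\in[25].
\]
The \emph{block} $(\alpha,\beta)$ consists of the cells with given $\alpha$ and $\beta$. A \emph{diagonal} consists of the $25$ cells of a block with given $i-j$ modulo $25$. Since $m$ is odd, the diagonals are the fibres of the map $(x,y)\mapsto(x+y\bmod m,\ x-y\bmod k)$.

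\begin{proposition}\label{design}
For all large $N$ there is a Latin digit set $D\subset[k]^3$ such that, on every diagonal, $x+y+z$ takes each value of $E$ exactly once modulo $625$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{nonstandard} from Proposition~\ref{design}]
The map $\varphi(x,y,z)=(x+y+mz,\ x-y)$ has kernel $\RR(m,m,-2)$ and sends $\ZZ^3$ onto $\ZZ^2$. It induces a bijection from $D$ onto
\[
Y=\{(u,w)\in\ZZ/625m\times\ZZ/k\mid u\bmod625\in E\}.
\]
The set $Y$ is invariant under translation by $(125,0)$ and by $(0,1)$. Let $(a,b)\in\ZZ^2\setminus k\ZZ^2$. The sum $\sum_Ye((au+bw)/k)$ vanishes unless $k\mid b$ and $a=ma'$ for an integer $a'$. In that case $25\nmid a'$, and the sum is a multiple of $\sum_{u<5}e(a'u/25)$. This vanishes if $5\mid a'$. If $5\nmid a'$, then $e((au+bw)/k^2)$ is well defined on $Y$, and translation by $(125m,0)$ multiplies it by $e(a'/5)\ne1$. So its sum over $Y$ is zero. Thus $\ell\le2$ on $W^*$, and $(m,m,-2)$ is good.

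Let $\Gamma$ be the lattice generated by $\varphi(\Delta)$. Modulo $k$, the set $\varphi(D)$ reduces to $\{(u,w)\mid u\bmod25\in[5]\}$. This set has only $k^2/5$ elements, and its differences generate $(\ZZ/k)^2$. So $\Gamma/k\Gamma\to\ZZ^2/k\ZZ^2$ is onto, hence bijective, and two distinct points of $\varphi(D)$ are congruent modulo $k\Gamma$. This property is preserved by affine equivalence, and no standard digit set has it.
\end{proof}

To prove Proposition~\ref{design}, we first allow negative multiplicities and then remove them. This strategy is familiar from design theory \cite{GJ,W}.

A \emph{signed pattern} is a function $f:[25]^2\times K\to\ZZ$ such that
\[
\sum_{u}f(i,j,u)=1\quad\text{for all }i,j,\qquad
\sum_{i-j\equiv d}f(i,j,u)=\one_E(u)\quad\text{for all }u\in K,\ d\in\ZZ/25 .
\]
A \emph{pattern} is a non-negative signed pattern, that is, a bijective labelling of each diagonal of a block by $E$. A \emph{correction} is an integer solution of the corresponding homogeneous equations. When one of these functions is placed in the block $(\alpha,\beta)$, it gives the weight $f(i,j,u)$ to the residue $z=u-\alpha-\beta-i-j$ in the cell $(i,j)$.

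\begin{lemma}\label{signed}
For each $\gamma\in K$ there is a signed pattern $f_\gamma$ with the following property. When it is placed in a block with $\alpha+\beta\equiv\gamma$, each residue $z$ has total weight $\one_{[25]}(z)$ in each row and each column of the block.
\end{lemma}

\begin{proof}
Let $G=K\times\ZZ/25$, with coordinates $(u,d)$, and put $g_1=(1,1)$, $g_2=(1,-1)$, $g_3=(1,0)$. Start with the indicator function on $[25]^2\times K$ of a Latin square with symbols $[25]$. Let $\mu$ be its image under
\[
(i,j,z)\mapsto(\gamma,0)+ig_1+jg_2+zg_3 .
\]
We must change the function so that its image becomes $\mu'=\one_{E\times\ZZ/25}$, while keeping its sums along the three coordinate directions. Adding alternating signs at the vertices of a unit cube keeps these sums. It changes the image by a translate of $(1-g_1)(1-g_2)(1-g_3)$ in the group ring $\ZZ[G]$, and every translate is available. Let $\partial_i$ be the difference operator with step $g_i$. By duality, it suffices to show that every $h:G\to\QQ/\ZZ$ with $\partial_1\partial_2\partial_3h=0$ has the same sum against $\mu$ and $\mu'$.

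Any function from a finite cyclic group to $\QQ/\ZZ$ is a constant plus a difference along a given generator. The function $\partial_1\partial_2h$ is defined on $G/\langle g_3\rangle$, which is generated by each of $g_1$ and $g_2$. Using this remark twice, we get $\partial_1\partial_2h=c+\partial_1\partial_2h_3$ with $h_3$ invariant under $g_3$. Summing along $g_1$ gives $625c=0$. Hence $h'=h-h_3-c\binom u2$ is well defined, and $\partial_1\partial_2h'=0$. Now $\partial_2h'$ is defined on $G/\langle g_1\rangle$, which is generated by $g_2$. So $\partial_2h'=c'+\partial_2h_1$, with $h_1$ invariant under $g_1$ and $625c'=0$. Altogether,
\[
h=h_1+h_2+h_3+c'u+c\binom u2,\qquad\partial_ih_i=0 .
\]

Both $\mu$ and $\mu'$ have mass $625$, and both are uniformly distributed on each $G/\langle g_i\rangle\cong\ZZ/25$. So they agree on $h_1,h_2,h_3$. It remains to check that $u$ and $u^2$ have sum $0$ in $K$ against both. For $\mu$, the coordinates $i,j,z$ are pairwise independent, with mean $12$ and variance $52$. So $\gamma+i+j+z$ and its square have integer means over the $625$ cells. For $\mu'$, the sums are $25\sum_{u\in E}u^s$ for $s=1,2$. Modulo $125$, $\sum_{u\in E}u^s$ is $50$ or $150$, so it is a multiple of $25$.
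\end{proof}

\begin{proof}[Proof of Proposition~\ref{design}]
The number of symbols in $[k]$ with residue $z\in K$ is $\tau(z)=25N+\one_{[25]}(z)$. Call an assignment of signed patterns to the blocks \emph{balanced} if each $z$ has total weight $\tau(z)$ in every row and every column of the square. It suffices to find a balanced assignment of patterns. Indeed, the cells with residue $z$ then form a $\tau(z)$-regular bipartite graph on the rows and columns. By K\"onig's theorem it splits into perfect matchings, one for each symbol with residue $z$.

\emph{Step 1: a balanced assignment of signed patterns.} Split $[m]$ into $B_0=\{0\}$ and intervals $B_1,\dots,B_N$ of length $625$. We choose a symmetric array of patterns $(\phi_{ab})_{0\le a,b\le N}$ with the following property, for an absolute constant $\varepsilon>0$. For all $a,b$ and all patterns $\phi^+,\phi^-$, there are at least $\varepsilon N^2$ pairs of indices $a',b'\notin\{0,a,b\}$ with
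\begin{equation}\label{rich}
\phi_{ab'}=\phi_{a'b}=\phi^-,\qquad\phi_{a'b'}=\phi^+ .
\end{equation}
For large $N$, a uniformly random symmetric array has this property with positive probability. To see this, restrict to $a'\le N/2<b'$, so that the entries involved are independent. Apply Chernoff's bound first to row $a$ and column $b$, and then to the entries $\phi_{a'b'}$. Each of the $O(N^2)$ requirements fails with exponentially small probability.

Place $\phi_{ab}$ in every block of $B_a\times B_b$. For fixed $\alpha$ and $b\ge1$, the blocks $(\alpha,\beta)$ with $\beta\in B_b$ give weight $25$ to each residue in each of their rows. The same holds for columns. For each $a$ and each $\alpha\in B_a$, add to the block $(\alpha,\alpha)$ the correction
\[
(i,j,u)\mapsto(f_\alpha-\phi_{a0})(i,j,u-\alpha).
\]
On the rows, this has the same effect as replacing the pattern in $(\alpha,0)$ by $f_\alpha$. On the columns, it has the same effect as replacing the pattern in $(0,\alpha)$ by $f_\alpha$. By Lemma~\ref{signed}, the assignment is now balanced.

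\emph{Step 2: moving the corrections into $E$.} For $\alpha\in B_a$, let $\alpha^-$ be the element of $B_{\max(a,1)}$ congruent to $\alpha-1$ modulo $625$. For $s=624,623,\dots,3$ in turn, do the following in every block $(\alpha,\beta)$. Let $h(i,j)$ be the value of its current correction at $u=s$, and put
\[
\psi_r(i,j,u)=h(i,j)\big(\one_{\{r\}}(u)-\one_{\{r-1\}}(u)\big).
\]
Each $\psi_r$ is a correction. Add $-\psi_s,\ \psi_{s-1},\ \psi_{s-1},\ -\psi_{s-2}$ to the blocks $(\alpha,\beta)$, $(\alpha^-,\beta)$, $(\alpha,\beta^-)$, $(\alpha^-,\beta^-)$ respectively. Apart from their signs, these four functions give the same weights to the same residues. So balance is preserved, and the level $u=s$ is cleared.

In the end all corrections are supported in $u\in\{0,1,2\}\subset E$. They are bounded independently of $N$, and they occur only in $(B_0\cup B_1)^2$ and in the sets $B_a^2$. On each diagonal, such a correction is a $25\times25$ integer matrix with zero row and column sums. Any such matrix is a sum of differences of permutation matrices. So each correction is a sum of boundedly many \emph{terms} $\phi^+-\phi^-$, where $\phi^+$ and $\phi^-$ are patterns.

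\emph{Step 3: removing the terms.} Consider a term $\phi^+-\phi^-$ in a block $(\alpha,\beta)\in B_a\times B_b$. Choose $(a',b')$ as in \eqref{rich}, such that none of the positions $(a,b')$, $(a',b)$, $(a',b')$ has been used for an earlier term. Take $\alpha'\in B_{a'}$ and $\beta'\in B_{b'}$ congruent to $\alpha$ and $\beta$ modulo $625$. Delete the term. Change the patterns in $(\alpha,\beta')$ and $(\alpha',\beta)$ from $\phi^-$ to $\phi^+$, and change the pattern in $(\alpha',\beta')$ from $\phi^+$ to $\phi^-$. This preserves balance.

It remains to see that a choice is always available. There are $O(N)$ terms, and each index occurs as $a$ or $b$ for $O(1)$ of them. We require in addition that no index is chosen as $a'$ or $b'$ more than $\sqrt N$ times. At any stage, $O(\sqrt N)$ indices are exhausted and $O(N)$ positions are used. Each row and each column of the array contains $O(\sqrt N)$ used positions. So only $O(N^{3/2})$ of the $\varepsilon N^2$ pairs are excluded. For large $N$ all terms can therefore be removed, and a balanced assignment of patterns remains.
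\end{proof}

\section{Concluding remarks}\label{conclusion}

We have shown that the good directions of every fractal imaginary cube or hypercube are described by finitely many congruences. We do not claim that the exponent $t_0$ is optimal. Condition $(C_2)$ suffices in prime degree, and by \cite{T} it suffices for layered cubes, where Tsuiki's formula gives the outcome of our test in closed form. The direction in Theorem~\ref{nonstandard} also satisfies $(C_2)$. We do not know whether, for $n=3$, one exponent works for all $k$.

The hypothesis $n\ge3$ cannot be dropped. Consider the fractal imaginary square of degree $4$ discussed in \cite{T}, whose digit set is
\[
(0,1)+\{(0,0),(1,-1)\}+\{(0,0),(2,2)\}.
\]
Let $v=(1,1+2^j)$ with $j\ge2$. The non-zero vectors of $W$ are $\xi=s(1+2^j,-1)$ with $s\ne0$. We have $\ell(\xi)<\infty$ exactly when $s(2+2^j)$ or $2^{j+1}s$ has odd $2$-adic valuation. Lemma~\ref{criterion} remains valid for $n=2$, and it shows that $v$ is good exactly when $j$ is odd. So no power of $4$ serves as a modulus for this square.

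\end{document}
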